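\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\DeclareMathOperator{\lev}{lev}
\newcommand{\Lw}{L_{\omega_1,\omega}}
\newcommand{\cont}{2^{\aleph_0}}

\title{Local exact saturation in NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaplan, Ramsey and Shelah asked which NIP theories have local exact saturation at singular cardinals. We show that, unlike exact saturation, this property is not governed by distality or by any other Borel condition on the theory. For every sentence of $\Lw$ we construct a countable NIP theory which has local exact saturation at a singular $\kappa>\cont$ iff the sentence has a model of size $\kappa$. It follows that the property depends on the cardinal, even under GCH, and that it is not absolute.
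\end{abstract}

\maketitle

\section{Introduction}

A theory $T$ has \emph{exact saturation} at $\kappa$ if it has a $\kappa$-saturated model which is not $\kappa^+$-saturated. This is of interest when $\kappa$ is singular, where it can fail. For instance, a $\kappa$-saturated dense order is then $\kappa^+$-saturated, because cofinalities are regular. For NIP theories the situation is well understood. Kaplan, Shelah and Simon \cite{KSS} proved that if $\kappa>|T|$ is singular and $2^\kappa=\kappa^+$, then an NIP theory has exact saturation at $\kappa$ iff it is not distal. Criteria which apply outside of NIP can be found in \cite{KRSa}.

In \cite{KRSb}, Kaplan, Ramsey and Shelah consider the local version, in which one only asks to realize types built from a single formula. They observe that one half of the theorem of \cite{KSS} survives: distal theories do not have local exact saturation at singular cardinals above $|T|$. In their final section they ask which NIP theories do have it, at cardinals as above.

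We show that this question has no answer of the kind found in \cite{KSS}. Our main result is Theorem \ref{thm:main}. It attaches to every sentence $\sigma$ of $\Lw$ a countable NIP theory which has local exact saturation at a singular $\kappa>\cont$ iff $\sigma$ has a model of size $\kappa$. No cardinal arithmetic is assumed. There are three consequences.

1) The property depends on $\kappa$, so it is not equivalent to non-distality. For every $\alpha<\omega_1$ there is a countable NIP theory which has it at a singular $\kappa>\cont$ iff $\kappa\le\beth_\alpha$. Under GCH, one such theory has it at $\aleph_\omega$ and not at $\aleph_{\omega+\omega}$.

2) Fixing $\kappa$ does not help. For each singular $\kappa>\cont$, the countable NIP theories with local exact saturation at $\kappa$ do not form a Borel set.

3) There is a countable NIP theory whose local exact saturation at $\aleph_\omega$ is independent of ZFC, even assuming $2^{\aleph_\omega}=\aleph_{\omega+1}$.

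The idea is that a locally saturated model may omit types, but in such a model any infinite definable linear order has more than $\kappa$ elements. We arrange that realizing a forbidden type creates an infinite order, and that this order pushes the other sorts above $\kappa$. Failure of $\kappa^+$-local saturation then forces the forbidden types to be omitted. The model of $\sigma$ is read off from which members of a definable family are infinite. These members must themselves be pushed above $\kappa$ when $\sigma$ has no model, so each of them carries a copy of the whole construction.

Section \ref{sec:fib} contains a preservation lemma in the style of Feferman and Vaught \cite{FV}. In Section \ref{sec:worlds} we use it to construct the theories, and in Section \ref{sec:main} we prove the theorem. Our use of finite sets of unbounded size is that of the standard example of the finite cover property. The closest results in spirit that we know of are those on omitting types in stable theories \cite{HS} and in saturated models \cite{BS}, although we do not use them.

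\section{Preliminaries}

For NIP and distality see \cite{Sim}. Structures may be many-sorted, and their sorts are nonempty. Remark \ref{rem:onesort} explains how to pass to one sort.

\begin{defn}
A \emph{local type} over $A\subseteq M$ is a set of formulas in a finite tuple of variables which is finitely satisfiable in $M$ and consists of instances over $A$ of finitely many formulas. (As usual, finitely many formulas can be coded by one.) The structure $M$ is \emph{$\lambda$-locally saturated} if it realizes every local type over a set of size $<\lambda$. A theory has \emph{local exact saturation} at $\kappa$ if it has a $\kappa$-locally saturated model which is not $\kappa^+$-locally saturated.
\end{defn}

\begin{rem}\label{rem:basic}
(1) In a $\lambda$-locally saturated structure, every infinite definable set has size $\ge\lambda$.

(2) Suppose that the language is the union of a directed family of sublanguages. Then elementary equivalence, NIP and $\lambda$-local saturation can be checked in the reducts to these sublanguages.
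\end{rem}

By a \emph{discrete order} we mean a nonempty finite linear order, or an infinite discrete linear order with both endpoints. The infinite ones have a complete NIP theory, which eliminates quantifiers after naming the endpoints, the successor and the predecessor. Every sentence of this theory holds in all large enough finite orders.

\begin{lem}\label{lem:order}
Suppose that $\kappa$ is singular, and that $I$ is an infinite discrete order or a dense order without endpoints. If $I$ is $\kappa$-locally saturated then it is $\kappa^+$-saturated. In particular $|I|>\kappa$.
\end{lem}

\begin{proof}
It is enough to realize $1$-types over sets $A$ of size $\le\kappa$. In the discrete case we may assume that $A$ contains the endpoints and is closed under successor and predecessor. A type which is not realized in $A$ is then determined by a cut $(A^-,A^+)$ of $A$. As $\kappa$ is singular, $A^-$ has a cofinal subset and $A^+$ has a coinitial subset of size $<\kappa$. Lying between these two subsets is a local type, and any realization of it lies in the cut.
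\end{proof}

This is already enough to separate the local notion from the global one.

\begin{example}
Let $T$ be the theory of pairwise disjoint predicates $P_n$ for $n<\omega$, where $P_n$ carries a dense linear order $<_n$ without endpoints. It eliminates quantifiers and is NIP. It is not distal, since the points outside all the $P_n$ form an infinite indiscernible set.

Suppose that $\kappa$ is singular and $M\models T$ is $\kappa$-locally saturated. The reduct of $M$ to $\{P_i,<_i\mid i<n\}$ is the disjoint union of $n$ dense orders and a pure set containing $P_n$. By Lemma \ref{lem:order} this reduct is $\kappa^+$-saturated. Hence $T$ has local exact saturation at no singular cardinal.
\end{example}

We will need three classical facts.

\begin{fact}[\cite{ER}]\label{fact:ER}
If the pairs from a set of size $>\cont$ are colored by countably many colors, then there is an infinite homogeneous set.
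\end{fact}

\begin{fact}[\cite{Mor}, see also \cite{Kei}]\label{fact:Morley}
For every $\alpha<\omega_1$ there is a sentence of $\Lw$ which has a model of infinite size $\lambda$ iff $\lambda\le\beth_\alpha$.
\end{fact}

\begin{fact}[{\cite[27.1]{Kec}}]\label{fact:trees}
The set of subtrees of $\omega^{<\omega}$ which have an infinite branch is complete analytic. In particular it is not Borel.
\end{fact}

\section{On fibrations and local saturation}\label{sec:fib}

Let $B$ be an $L_B$-structure and let $Y$ be a finite product of sorts of $B$ (the empty product is a point). Let $L_F$ be a language consisting of relation symbols and unary function symbols, and let $F_y$ be an $L_F$-structure for each $y\in Y$.

\begin{defn}
The \emph{fibration} with base $B$ and fibers $F_y$ is obtained from $B$ by adding, for each sort $S$ of $L_F$, the sort $\bigsqcup_{y\in Y}S(F_y)$ together with its projection $\pi$ to $Y$. The symbols of $L_F$ are interpreted in each fiber, and a relation holds only of tuples from a single fiber.

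A \emph{scheme} for the fibration assigns to each $L_F$-sentence $\chi$ an $L_B$-formula $d_\chi(y)$ such that $F_y\models\chi$ iff $B\models d_\chi(y)$. The fibers are \emph{uniformly NIP} if each partitioned $L_F$-formula has bounded VC-dimension in them.
\end{defn}

\begin{lem}\label{lem:fib}
Suppose that $M$ is a fibration which has a scheme.
\begin{enumerate}
\item The theory of $M$ is determined by the theory of $B$ and the scheme.
\item If $B$ is NIP and the fibers are uniformly NIP, then $M$ is NIP.
\item If $\lambda$ is infinite, and $B$ and all the fibers are $\lambda$-locally saturated, then so is $M$.
\end{enumerate}
\end{lem}

\begin{proof}
We write $u$ for variables of $B$ and $z$ for variables of the added sorts.

\begin{claim}\label{claim:QE}
Every formula is equivalent, in all fibrations with the given scheme, to a Boolean combination of formulas of the following two kinds.
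\begin{itemize}
\item[(a)] $\alpha(\bar u,\pi z_1,\dots,\pi z_n)$, where $\alpha\in L_B$.
\item[(b)] ``$\pi z_1=\dots=\pi z_n$ and $\psi(z_1,\dots,z_n)$ holds in this fiber'', where $n\ge1$ and $\psi\in L_F$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim]
Atomic formulas are of this form, because the functions of $L_F$ preserve the fibers. A quantifier $\exists u$ causes no problem, as $u$ does not occur in formulas of kind (b).

For a quantifier $\exists z$, split into cases according to which of the variables lie in the same fiber, and pass to disjunctive normal form. After removing the conjuncts without $z$, we are left with
\[
\exists z\,\bigl(\alpha(\pi z,\bar w)\wedge\psi(z,\bar z)\bigr).
\]
Here $\bar w$ lists the other base variables and projections, $\alpha$ includes the description of the case, $\bar z$ lists the other variables in the fiber of $z$, and $\psi$ is evaluated in that fiber. If $\bar z$ is nonempty, replace $\pi z$ by $\pi z_1$ and $\psi$ by $\exists z\,\psi$. If $\bar z$ is empty, the formula is equivalent to $\exists y\,(\alpha(y,\bar w)\wedge d_{\exists z\psi}(y))$.
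\end{proof}

Applying the claim to sentences gives (1).

For (2), it is enough to consider the two kinds separately, and kind (a) is clear. Suppose that a formula of kind (b), with both object and parameter variables, shatters a finite set. Some parameter picks out the whole set, so the set lies in a single fiber. Every nonempty subset is then picked out by a parameter from that fiber. After removing one element, the set is shattered in the fiber, so its size is bounded.

For (3), let $p$ be a local type over $A$ with $|A|<\lambda$. We may assume that $A$ contains the coordinates of the projections of its elements. Let $Y_A\subseteq Y$ be the set of these projections. By the claim, the formulas of $p$ are Boolean combinations of instances of a finite set $\Delta$ of formulas of kinds (a) and (b). Let $c$ realize $p$ in some $M^*\succ M$. It is enough to find $c'\in M$ with the same $\Delta$-type over $A$.

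Let $c_0$ be the part of $c$ in the base. Divide the rest of $c$ into tuples $c_1,\dots,c_r$ lying over distinct points $y_1,\dots,y_r$. Let $q_i$ be the type of $c_i$ in its fiber, over the elements of $A$ in that fiber, restricted to the formulas $\psi$ occurring in $\Delta$. There are two cases.
\begin{itemize}
\item If $y_i\in Y_A$, then $q_i$ is a local type of $F_{y_i}$, so it is realized there.
\item If $y_i\notin Y_A$, then $q_i$ is finite and has no parameters. Let $\chi_i$ be the sentence saying that it is realized.
\end{itemize}
Consider the following conditions on $(c_0,y_1,\dots,y_r)$: those coming from the formulas of kind (a) in the $\Delta$-type of $c$ over $A$; the equalities and inequalities between the $y_i$, and between the $y_i$ and the points of $Y_A$; and $d_{\chi_i}(y_i)$ whenever $y_i\notin Y_A$. They form a local type of $B$ over $A\cap B$. Let $(c_0',y_1',\dots,y_r')$ realize it in $B$. Then each $q_i$ is realized by some $c_i'$ in $F_{y_i'}$, and $c'=(c_0',\dots,c_r')$ is as required.
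\end{proof}

\section{On a self-similar family of NIP theories}\label{sec:worlds}

\subsection{Systems}

It will be convenient to put sentences of $\Lw$ in a normal form.

\begin{defn}
A \emph{system} $\Sigma$ consists of relation symbols $R_j$ of arity $r_j\ge0$ for $j<\omega$, and two lists of axioms indexed by $\omega$.
\begin{itemize}
\item The \emph{demands}. The $e$'th demand is
\[
\forall v_0\dots v_{s_e-1}\bigvee_{j\in J_e}\exists\bar w\,R_j(v_0,\dots,v_{s_e-1},\bar w),
\]
where $J_e\subseteq\omega$ is nonempty, $r_j\ge s_e$ for $j\in J_e$, and $\bar w$ consists of $r_j-s_e$ new variables.
\item The \emph{prohibitions}. Each has the form
\[
\neg\exists\bar v_1\dots\bar v_q\,\bigl(R_{j_1}(\bar v_1)\wedge\dots\wedge R_{j_q}(\bar v_q)\wedge\delta(\bar v_1,\dots,\bar v_q)\bigr),
\]
where $q\ge1$, all the listed variables are distinct, and $\delta$ is a quantifier-free formula in the language of equality (possibly $\top$ or $\bot$).
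\end{itemize}
\end{defn}

\begin{lem}\label{lem:system}
For every sentence $\sigma$ of $\Lw$ there is a system which has models in the same infinite cardinalities as $\sigma$.
\end{lem}

\begin{proof}
This is the usual Morleyization. We may assume that $\sigma$ is relational and built from atomic formulas using $\neg$, $\bigvee$ and $\exists$. For each subformula $\varphi$, and each finite tuple $\bar v$ of distinct variables containing its free variables, take symbols $R^+_{\varphi,\bar v}$ and $R^-_{\varphi,\bar v}$. They stand for ``$\varphi$ holds'' and ``$\varphi$ fails''. The demands are $R^+_{\sigma,\emptyset}$ and the universal closures of:
\begin{itemize}
\item $R^+_{\varphi,\bar v}\vee R^-_{\varphi,\bar v}$;
\item $R^-_{\varphi,\bar v}\vee\bigvee_nR^+_{\varphi_n,\bar v}$, when $\varphi=\bigvee_n\varphi_n$;
\item $R^-_{\varphi,\bar v}\vee\exists w\,R^+_{\psi,\bar vw}$, when $\varphi=\exists w\,\psi$ and $w\notin\bar v$.
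\end{itemize}
The prohibitions forbid the following: giving an equality the wrong sign; giving opposite signs to the same atomic fact, or to the same formula under assignments which agree on its free variables; giving the same sign to $\psi$ and $\neg\psi$; denying a disjunction while affirming a disjunct; and denying $\exists w\,\psi$ while affirming an instance of $\psi$.

A model of $\sigma$ gives a model of the system on the same universe. Conversely, given a model of the system, let an atomic fact hold iff it is affirmed. By induction on subformulas all the signs are correct, so $\sigma$ holds.
\end{proof}

\subsection{Worlds}

Fix a system $\Sigma$. We define a countable language $L$. Its \emph{top sorts} are $X_k$ and $O_{k,m}$ for $k,m<\omega$. In addition, for all $k,j<\omega$ it contains a disjoint copy $L^{k,j}$ of the whole of $L$, with a projection $\pi$ from each sort of $L^{k,j}$ to $X_k$. Formally, a sort is a finite word of pairs $(k,j)$ followed by the name of a top sort. Let $Y_{k,j}$ be the copy of $X_0$ in $L^{k,j}$. The top sorts carry the following symbols.
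\begin{itemize}
\item Unary predicates $U_{j,n}$ on $X_k$, for $j,n<\omega$. The \emph{level} $\lev_j(t)$ of $t\in X_k$ is the least $n$ such that $\neg U_{j,n}(t)$, and is $\omega$ if there is no such $n$.
\item \emph{Coordinate functions}, for $i,j,m<\omega$:
\[
f_i:X_k\to X_{k+1},\qquad g_{j,i}:X_k\to Y_{k+1,j},\qquad h_{m,i}:X_k\to O_{k+1,m}.
\]
\item A projection $O_{k,m}\to X_k^{q_m}$, regarded as $q_m$ unary functions, and a binary relation $<$ on $O_{k,m}$. The numbers $q_m$ are specified below.
\end{itemize}

We only consider $L$-structures $M$ in which each $L^{k,j}$ is fibered over $X_k$ as in Section \ref{sec:fib}, and in which $<$ only relates points with the same projection. Thus each $t\in X_k$ and $j<\omega$ give an $L$-structure $M_{t,j}$, the \emph{fiber} over $t$ in $L^{k,j}$. We say that it has level $\lev_j(t)$. The \emph{iterated fibers} of $M$ are $M$ itself (which is given level $\omega$), its fibers, their fibers, and so on. A \emph{cell} is a subset of some $X_k$ defined by prescribing the values of finitely many coordinate functions, and finite values for finitely many levels.

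Next we attach a partial type in the sort $X_k$ to each axiom of $\Sigma$. The definition is the same for all $k$.

\begin{defn}\label{def:types}
Say that $x,x'\in X_k$ are \emph{$e$-separated by $(j,i)$} if $j\in J_e$, the points $g_{j,i}(x)$ and $g_{j,i}(x')$ are distinct and lie over the same $t\in X_{k+1}$, and $f_s(t)=f_s(f_0(x))$ for all $s<s_e$.

The type of the $e$'th demand, in the variables $x,x'$, says that $x\ne x'$, that $f_0(x)=f_0(x')$, and that $x,x'$ are not $e$-separated by any $(j,i)$.

The type of a prohibition, in the variables $t_1,\dots,t_q$, says that $\lev_{j_p}(t_p)=\omega$ for all $p$ and that $\delta(\bar v_1,\dots,\bar v_q)$ holds, where $\bar v_p=(f_s(t_p))_{s<r_{j_p}}$.
\end{defn}

List these types as $\Gamma_m$ for $m<\omega$, and let $q_m$ be the number of variables of $\Gamma_m$. Enumerate each $\Gamma_m$, and let $\gamma_{m,n}$ be the conjunction of its first $n$ formulas, so that $\gamma_{m,0}=\top$. On $X_k$, these formulas involve only the sorts $X_k,X_{k+1},X_{k+2}$ and $Y_{k+1,j}$. They do not mention the functions $h_{m,i}$.

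Let $\mathcal A$ be the set of first-order sentences expressing the following.
\begin{itemize}
\item[(A1)] $U_{j,n+1}\subseteq U_{j,n}$.
\item[(A2)] Every cell is infinite.
\item[(A3)] The set of points of $O_{k,m}$ over $\bar x\in X_k^{q_m}$ is a discrete order, and it has more than $n$ elements iff $\gamma_{m,n}(\bar x)$ holds.
\end{itemize}
We call the sets in (A3) the \emph{orders} of the structure. The order over $\bar x$ is infinite iff $\bar x$ realizes $\Gamma_m$.

\begin{lem}\label{lem:finite}
There are $L$-structures $N_n$ for $n<\omega$, all of whose sorts are finite, such that:
\begin{enumerate}
\item every fiber of $N_n$ has a finite level $l$ and is isomorphic to $N_l$;
\item every sentence of $\mathcal A$ holds in $N_n$ for all large enough $n$.
\end{enumerate}
\end{lem}

\begin{proof}
In $N_0$ all sorts are singletons and all relations are empty. Suppose that $n>0$. For $k\ge n$, let $X_k$ and the $O_{k,m}$ be singletons, with all levels $0$ and all fibers $N_0$.

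Now proceed by downward induction on $k<n$. Let $X_k$ be the product of the set $\{0,\dots,n-1\}^n$ and the targets of those coordinate functions whose indices are all $<n$. These functions are the projections, and the other coordinate functions are constant. The levels $\lev_j$ for $j<n$ are read from the first factor, the other levels are $0$, and $U_{j,l}$ means $\lev_j>l$. All levels are $<n$, so we can attach the fibers required by (1). Finally, over $\bar x\in X_k^{q_m}$ put the order $\{l\le n\mid\gamma_{m,l}(\bar x)\}$.

Each sentence of (A1) and (A3) holds for large $n$. As for (A2), if $n$ is large then a cell of a given shape is nonempty and leaves $\lev_{n-1}$ free, so it has at least $n$ elements.
\end{proof}

\begin{defn}
A \emph{world} is an $L$-structure in which every iterated fiber of level $\omega$ satisfies $\mathcal A$, and every iterated fiber of level $n<\omega$ is isomorphic to $N_n$. Let $T_\Sigma$ be the common theory of all worlds.

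A world is \emph{$\lambda$-full} if, in each of its iterated fibers of level $\omega$, all cells have size $\ge\lambda$ and all orders are $\lambda$-locally saturated.
\end{defn}

Note that a fiber of level $\omega$ of a ($\lambda$-full) world is a ($\lambda$-full) world.

\begin{lem}\label{lem:elementary}
The models of $T_\Sigma$ are exactly the worlds, and every sentence of $T_\Sigma$ holds in $N_n$ for all large enough $n$. In particular $T_\Sigma$ is consistent.
\end{lem}

\begin{proof}
For $\alpha\in\mathcal A$ choose $n_\alpha$ such that $N_n\models\alpha$ for all $n\ge n_\alpha$. A structure elementarily equivalent to $N_n$ is isomorphic to it, as all sorts are finite. So worlds are axiomatized by our conventions on $L$-structures, by $\mathcal A$, and by the following statements about iterated fibers other than the structure itself: those of level $n$ satisfy the theory of $N_n$, and those of level $\ge n_\alpha$ satisfy $\alpha$. By Lemma \ref{lem:finite}, each of these axioms holds in $N_n$ for large $n$. By compactness the same is true of their consequences.
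\end{proof}

\begin{prop}\label{prop:worlds}
The theory $T_\Sigma$ is complete and NIP. For infinite $\lambda$, every $\lambda$-full world is $\lambda$-locally saturated.
\end{prop}

\begin{proof}
We define an increasing sequence of sublanguages with union $L$. Let $L_{-1}$ be empty. For $K\ge0$, the sorts of $L_K$ are the $X_k$ for $k\le K$, the $O_{k,m}$ for $k\le K-2$, and the copies of the sorts of $L_{K-1}$ in $L^{k,j}$ for $k\le K$ and $j<\omega$. Its symbols are all the symbols of $L$ on these sorts.

Call a sublanguage \emph{good} if all worlds have the same theory in it, this theory is NIP, and the reduct to it of any $\lambda$-full world is $\lambda$-locally saturated. By Remark \ref{rem:basic}, a directed union of good sublanguages is good. So it is enough to show that $L_K$ is good, assuming that $L_{K-1}$ is.

We build $L_K$ from the empty language by performing the following three steps for $k=K,K-1,\dots,0$. Each step consists of directed unions and of fibrations whose scheme does not depend on the world. Hence goodness is preserved, by Lemma \ref{lem:fib}.

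\emph{Step 1: add $X_k$, its predicates, and its coordinate functions in $L_K$.} The targets of these functions have already been added. It is enough to add finitely many of the functions, and then $X_k$ is a fibration over the product of their targets. A fiber is a set with the unary predicates $U_{j,n}$.

By (A1) and (A2), the same Boolean combinations of predicates are nonempty in all fibers. Each nonempty one contains a cell, so it is infinite. Thus the fibers have a fixed complete stable theory with quantifier elimination. In a $\lambda$-full world each nonempty Boolean combination has size $\ge\lambda$, so the fibers are $\lambda$-locally saturated.

\emph{Step 2: add the copies of $L_{K-1}$ over $X_k$, one $j$ at a time.} The fibers are the $L_{K-1}$-reducts of worlds and of the structures $N_n$. Let $\chi$ be an $L_{K-1}$-sentence. By induction, one of $\chi,\neg\chi$ holds in all worlds. By Lemma \ref{lem:elementary} it also holds in $N_n$ for all large $n$. So the truth of $\chi$ in the fiber over $t$ is given by a fixed Boolean combination of the $U_{j,n}(t)$, and we have a scheme.

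Similarly, a bound on the VC-dimension of a formula in worlds holds in $N_n$ for large $n$. The remaining $N_n$ are finite in number and have finite sorts, so the fibers are uniformly NIP. In a $\lambda$-full world, the fibers of level $\omega$ are $\lambda$-locally saturated by induction, and the other fibers have finite sorts.

\emph{Step 3: if $k\le K-2$, add the $O_{k,m}$, one $m$ at a time.} The formulas $\gamma_{m,n}$ on $X_k$ belong to the language built so far. The truth of a sentence in a discrete order depends only on the size of the order, up to a finite threshold. So (A3) provides a scheme. Discrete orders are uniformly NIP, and in a $\lambda$-full world the orders are $\lambda$-locally saturated by definition.
\end{proof}

\begin{rem}\label{rem:onesort}
To obtain a one-sorted theory, replace the sorts by disjoint predicates and the functions by their graphs. A model then consists of a world and possibly some unsorted points. Its reduct to a finite language is the disjoint union of a reduct of the world and a pure set which contains some $X_k$. Hence the one-sorted theory is complete and NIP, and a model is $\lambda$-locally saturated iff the world in it is. So everything below holds for one-sorted theories too.
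\end{rem}

\section{On local exact saturation in NIP}\label{sec:main}

We can now state the main theorem. By Lemma \ref{lem:system}, it applies to every sentence of $\Lw$.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a system. Then $T_\Sigma$ is a complete countable NIP theory, and for every singular $\kappa>\cont$ the following are equivalent.
\begin{enumerate}
\item $\Sigma$ has a model of size $\kappa$.
\item $T_\Sigma$ has a $\kappa$-locally saturated model of size $\kappa$.
\item $T_\Sigma$ has local exact saturation at $\kappa$.
\end{enumerate}
\end{thm}

The assumptions that $\kappa$ is singular and above the continuum are needed only to get from (3) to (1).

\begin{proof}
The first assertion is in Proposition \ref{prop:worlds}, and (2) implies (3) by Remark \ref{rem:basic}(1).

\medskip
\emph{(3) implies (1).} Let $M$ be a world which is $\kappa$-locally saturated but not $\kappa^+$-locally saturated. The orders of its iterated fibers are definable in $M$ with parameters, so they are $\kappa$-locally saturated. By Lemma \ref{lem:order} they are $\kappa^+$-saturated. On the other hand, $M$ is not $\kappa^+$-full, by Proposition \ref{prop:worlds}. Hence some iterated fiber $W$ of level $\omega$ has a cell $C\subseteq X_k$ of size $\le\kappa$. From now on we work in $W$.

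\begin{claim}\label{claim:omit}
For every $l>k$, we have $|X_l|=\kappa$, and no $\Gamma_m$ is realized in $X_l$.
\end{claim}

\begin{proof}[Proof of Claim]
By (A2), any coordinate function which is not used in the definition of $C$ maps $C$ onto its target. So $X_{k+1}$ and all the $O_{k+1,m}$ have size $\le\kappa$. As $X_{k+1}$ is itself a cell, we can continue, and $X_l$ and $O_{l,m}$ have size $\le\kappa$ for all $l>k$. Since $X_l$ is infinite and definable in $M$, its size is exactly $\kappa$. Infinite orders have size $>\kappa$, so all the orders in $O_{l,m}$ are finite. By (A3), $\Gamma_m$ is omitted in $X_l$.
\end{proof}

Define a structure with universe $X_{k+3}$ by setting
\[
R_j=\bigl\{(f_s(t))_{s<r_j}\ \big|\ t\in X_{k+2},\ \lev_j(t)=\omega\bigr\}.
\]
It has size $\kappa$. It satisfies the prohibitions, because their types are omitted in $X_{k+2}$.

Consider the $e$'th demand and a tuple $(a_s)_{s<s_e}$ from $X_{k+3}$. By (A2) there is $u\in X_{k+2}$ with $f_s(u)=a_s$ for all $s<s_e$. The set $Z=\{x\in X_{k+1}\mid f_0(x)=u\}$ is infinite and definable, so $|Z|\ge\kappa>\cont$. By Claim \ref{claim:omit}, any two distinct elements of $Z$ are $e$-separated by some $(j,i)$. By Fact \ref{fact:ER}, a single pair $(j,i)$ works for all pairs from some infinite $H\subseteq Z$.

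The points $g_{j,i}(x)$ for $x\in H$ are then distinct and lie over a single $t\in X_{k+2}$. Moreover $j\in J_e$, and $f_s(t)=a_s$ for $s<s_e$. The fiber $W_{t,j}$ has an infinite sort, so it is not isomorphic to any $N_n$. Thus $\lev_j(t)=\omega$, and $(f_s(t))_{s<r_j}$ is a tuple in $R_j$ extending $(a_s)_{s<s_e}$. This proves (1).

\medskip
\emph{(1) implies (2).} Fix a model of $\Sigma$ with universe $X=\kappa$. We will build a $\kappa$-full world $M$ of size $\kappa$, which suffices by Proposition \ref{prop:worlds}. Each $X_k$ will be a copy of $X$, and the definitions will not depend on $k$, so we drop this index. We regard the finite sets $X_0(N_n)$ as subsets of $X$.

A \emph{request} is a finite partial assignment of natural numbers to the symbols $\lev_j$, of elements of $X$ to the $f_i$, of elements of $X\times X$ to the $g_{j,i}$, and of elements of $X^{q_m}\times\omega$ to the $h_{m,i}$. There are $\kappa$ requests. Split $X$ into two sets of size $\kappa$. Give each element of the first set a request, using every request $\kappa$ times. Give the elements of the second set the empty request, and choose among them distinct elements $t(j,\bar a)$ for $j<\omega$ and $\bar a\in R_j$.

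First we define the levels and the $f_i$. For $t=t(j,\bar a)$, put $\lev_j(t)=\omega$ and $f_s(t)=a_s$ for $s<r_j$. All other levels and values of the $f_i$ are as requested, or $0$ if there is no request for them. The predicate $U_{j,n}$ means $\lev_j>n$. Let $Y_j$ be the set of pairs $(t,c)$ such that either $\lev_j(t)=\omega$ and $c\in X$, or $\lev_j(t)=n<\omega$ and $c\in X_0(N_n)$. It projects to $X$ by the first coordinate.

Next we define the $g_{j,i}$. Partition $\omega$ into infinite sets $I_e$ for $e<\omega$. For $e<\omega$ and $u\in X$, use the $e$'th demand to choose $j(e,u)\in J_e$ and a tuple $\bar a\in R_{j(e,u)}$ which extends $(f_s(u))_{s<s_e}$. Put $t(e,u)=t(j(e,u),\bar a)$. Now define $g_{j,i}(x)$ as follows.
\begin{itemize}
\item If $x$ requests a value for $g_{j,i}$ and this value lies in $Y_j$, use it.
\item Otherwise, if $i\in I_e$ and $j=j(e,f_0(x))$, use $(t(e,f_0(x)),x)$.
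\item Otherwise, use any element of $Y_j$.
\end{itemize}
At this point the formulas $\gamma_{m,n}$ are interpreted.

\begin{claim}
No $\Gamma_m$ is realized.
\end{claim}

\begin{proof}[Proof of Claim]
The only elements with $\lev_j=\omega$ are the $t(j,\bar a)$, for which $\bar a\in R_j$. So a realization of the type of a prohibition would violate that prohibition in our model of $\Sigma$.

For the $e$'th demand, suppose that $x\ne x'$ and $f_0(x)=f_0(x')=u$. Let $j=j(e,u)$. Choose $i\in I_e$ such that neither $x$ nor $x'$ requests a value for $g_{j,i}$. Then $g_{j,i}(x)=(t(e,u),x)$ and $g_{j,i}(x')=(t(e,u),x')$, so $x,x'$ are $e$-separated by $(j,i)$.
\end{proof}

Let $O_m=\{(\bar x,n)\mid\gamma_{m,n}(\bar x)\}$, with the points over $\bar x$ ordered by $n$. Then (A3) holds, and by the claim all the orders are finite. Let $h_{m,i}(x)$ be the requested value if there is one and it lies in $O_m$, and any element of $O_m$ otherwise. Every cell is described by a request, and contains the $\kappa$ elements which were given this request. In particular $\mathcal A$ holds.

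It remains to attach the fibers. Over $t$, in $L^{k,j}$, put a copy of $N_n$ if $\lev_j(t)=n<\omega$, and a copy of $M$ itself if $\lev_j(t)=\omega$. This is a legitimate recursion on the length of the word naming a sort, and it agrees with our definition of $Y_j$. Every sort has size $\le\kappa$, and every iterated fiber of level $\omega$ is isomorphic to $M$. Hence $M$ is a $\kappa$-full world of size $\kappa$.
\end{proof}

\begin{cor}\label{cor:beth}
For every $\alpha<\omega_1$ there is a countable NIP theory which has local exact saturation at a singular $\kappa>\cont$ iff $\kappa\le\beth_\alpha$.
\end{cor}

\begin{proof}
Combine Fact \ref{fact:Morley}, Lemma \ref{lem:system} and Theorem \ref{thm:main}.
\end{proof}

For $\alpha\ge\omega$ this theory has local exact saturation at $\beth_\omega$, so it is not distal, by the observation in \cite{KRSb}. By \cite[Theorem 4.10]{KSS} it therefore has exact saturation at every singular $\kappa$ with $2^\kappa=\kappa^+$, while the local property stops at $\beth_\alpha$.

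\begin{cor}
There is a countable NIP theory whose local exact saturation at $\aleph_\omega$ is independent of $\mathrm{ZFC}+\mathrm{CH}+2^{\aleph_\omega}=\aleph_{\omega+1}$.
\end{cor}

\begin{proof}
Take $\alpha=2$ in Corollary \ref{cor:beth}. The construction of the theory is not affected by forcing. Under GCH we have $\beth_2<\aleph_\omega$. After adding $\aleph_{\omega+1}$ Cohen subsets of $\omega_1$ to a model of GCH, CH still holds and $\beth_2=2^{\aleph_\omega}=\aleph_{\omega+1}$.
\end{proof}

In the next corollary, the complete theories in a fixed countable language are viewed as points of the Cantor space.

\begin{cor}
There is a countable language such that for every singular $\kappa>\cont$, the set of complete NIP theories in this language with local exact saturation at $\kappa$ is $\mathbf\Sigma^1_1$-hard under Borel reductions. In particular it is not Borel.
\end{cor}

\begin{proof}
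Given a tree $\tau\subseteq\omega^{<\omega}$, define a system $\Sigma_\tau$ with a symbol $R_\eta$ of arity $0$ for each $\eta\in\omega^{<\omega}$. The $e$'th demand is $\bigvee_{|\eta|=e}R_\eta$. For each pair $(\eta,\nu)$ there is a prohibition $\neg(R_\eta\wedge R_\nu\wedge\delta)$, where $\delta=\top$ if $\eta\notin\tau$ or $\eta,\nu$ are incomparable, and $\delta=\bot$ otherwise. Then $\Sigma_\tau$ has a model of size $\kappa$ iff $\tau$ has an infinite branch.

Use the same enumerations for all $\tau$, so that the language $L$ does not depend on $\tau$. By completeness and Lemma \ref{lem:elementary}, a sentence belongs to $T_{\Sigma_\tau}$ iff it holds in $N_n$ for all large $n$. The truth of a given sentence in a given $N_n$ depends on only finitely many of the formulas $\gamma_{m,l}$, and so on only finitely many nodes of $\tau$. Hence $\tau\mapsto T_{\Sigma_\tau}$ is Borel. Now apply Theorem \ref{thm:main} and Fact \ref{fact:trees}.
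\end{proof}

Theorem \ref{thm:main} bounds the complexity of local exact saturation from below. We have not proved a matching upper bound.

\begin{question}
Let $T$ be a countable NIP theory. Is there a sentence of $\Lw$ such that, for singular $\kappa>\cont$, $T$ has local exact saturation at $\kappa$ iff the sentence has a model of size $\kappa$? In particular, does local exact saturation pass from a singular cardinal to smaller ones?
\end{question}

Our construction relies on definable families of finite sets of unbounded size, which suggests the following.

\begin{question}
Suppose that $T$ is NIP and $T^{\mathrm{eq}}$ eliminates $\exists^\infty$. Is local exact saturation at a singular $\kappa>2^{|T|}$ independent of the choice of $\kappa$?
\end{question}

\end{document}
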